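\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:alg}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathbb{C}[[\hbar]]}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
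\newcommand{\sg}{\mathfrak{s}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}

\title{Quantizations of Character Stacks are Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Karlsson, Keller, M\"uller and Pulmann proved that quantizing the coefficients of factorization homology amounts to quantizing its values on all surfaces, compatibly with embeddings and gluing. We show that for character stacks a single surface suffices and no compatibility has to be imposed.

Let $G$ be a connected semisimple group and $\Sigma$ a closed surface of genus at least two. We prove that every flat quantization of a block of the skein category $\int_\Sigma\Rep G$, in the direction of an Atiyah--Bott--Goldman symplectic structure, is obtained by factorization homology from a unique flat balanced braided deformation of $\Rep G$. The same holds for the algebra of functions on each component of the character variety, except possibly when the genus is two and $G$ has a factor of rank one. For arbitrary coefficients we give a criterion for factorization homology to be flat, and we show that excision is automatic for flat quantizations.
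\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper asks how much of a local quantization can be recovered from one manifold. Building on work of Ben-Zvi, Brochier and Jordan~\cite{BBJ1,BBJ2}, Karlsson, Keller, M\"uller and Pulmann~\cite{KKMP} set up a theory of deformation quantization for linear categories which is adapted to factorization homology. Their main theorem on quantization~\cite[Section~6.2]{KKMP} identifies two kinds of data. The first is a balanced braided deformation $\Aa$ of a symmetric monoidal category $\Aa_0$. The second is a family of deformations of the categories $\int_\Sigma\Aa_0$, one for every oriented surface, which is functorial for embeddings and satisfies excision. In their main example $\Aa_0=\Rep G$, and $\int_\Sigma\Aa_0$ is a category of vector bundles on the character stack of $\Sigma$.

The theorem leaves two questions open. First, the deformations $\int_\Sigma\Aa$ need not be flat. In~\cite{KKMP} flatness is established for surfaces with boundary, under hypotheses on $\Aa$, and is shown to fail for the sphere. Second, the passage from global to local data uses the whole family: $\Aa$ is read off from the values on disks. Nothing follows about a quantization which is given on one surface only.

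The second question has a physical meaning. The character stack of $\Sigma$ is the phase space of Chern--Simons theory on $\Sigma\times\mathbb R$, and a quantization of this phase space might depend on parameters which no local field theory sees. The second parameter of the double affine Hecke algebra, and of its genus two analogue due to Arthamonov and Shakirov~\cite{AS}, suggests that this can happen. \emph{We show that for semisimple groups and closed surfaces of genus at least two, a block of the skein category has no such parameters.}

The closest earlier results are of three kinds. Local quantizations were classified by Drinfeld~\cite{Dr1,Dr2}. Chen~\cite{Chen} proves a derived version of this classification and shows that factorization homology is compatible with deformations, and Francis, Gwilliam and Kaipa~\cite{FGK} quantize general Betti mapping stacks from local data. These results go from local to global. Next, particular quantizations of character varieties have been compared with each other, for instance in~\cite{RS,BBJ1,KKMP}. Finally, quantizations of a smooth symplectic variety are governed by its second cohomology~\cite{Del,BK}, and Namikawa~\cite{Nam} and Losev~\cite{Los} developed this principle for symplectic singularities. Our obstruction theory follows the same principle. The additional work is to make it apply to a linear category attached to a singular Artin stack, and to show that local parameters account for all obstruction classes which occur.

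\subsection*{Outline and summary of results}
The first part of the paper constructs flat quantizations, and the second shows that there are no others.

\paragraph{Notation:}
We work over $\C$. The group $G$ is connected and semisimple, with centre $Z$, adjoint group $\bar G=G/Z$ and Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, where the $\g_i$ are simple. We write $\Rep G$ for its finite dimensional representations and put $\sg=(\operatorname{Sym}^2\g)^G$. The inverse Killing forms of the $\g_i$ identify $\sg$ with $\C^s$. An element of $\sg$ is \emph{nondegenerate} if all its coordinates are nonzero. Surfaces are oriented and of finite type.

\paragraph{Part I: Flat quantizations from factorization homology.}
Section~\ref{sec:flat} treats arbitrary coefficients. Theorem~\ref{thm:flat} gives a condition on the classical theory which makes $\int_\Sigma\Aa$ flat for every flat $\Aa$. Proposition~\ref{prop:exc} shows that, for flat quantizations, the excision hypothesis in the theorem of~\cite{KKMP} is redundant.

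In Section~\ref{sec:char} we turn to $\Rep G$. The criterion applies to all surfaces with no sphere or torus component. For a closed connected surface, $\int_\Sigma\Rep G$ splits into \emph{blocks}, indexed by a topological type $d\in\pi_1(G)$ and a character of $Z$. Each $t_0\in\sg$ defines an infinitesimal braiding on $\Rep G$ and a Poisson bracket $\pi_{t_0}$ on the character variety. A \emph{local quantization} of $t_0$ is a flat balanced braided deformation of $\Rep G$ with this infinitesimal braiding. A \emph{quantization} of a block is merely a flat deformation of a linear category whose commutators induce $\pi_{t_0}$.

\paragraph{Part II: Quantizations on a single surface.}
Our main result is the following.

\begin{mainA}
Let $\Sigma$ be a closed connected surface of genus $g\geq2$, let $t_0\in\sg$ be nondegenerate, and let $\Ba$ be any block of $\int_\Sigma\Rep G$. Then Drinfeld's construction and factorization homology give bijections
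\[
t_0+\hbar\,\sg[[\hbar]]\;\xrightarrow{\ \sim\ }\;
\frac{\{\text{local quantizations of }t_0\}}{\text{equivalence}}
\;\xrightarrow{\ \sim\ }\;
\frac{\{\text{quantizations of }(\Ba,\pi_{t_0})\}}{\text{isomorphism}}\ .
\]
\end{mainA}

Thus a quantization of one block on one surface extends to a homology theory on all surfaces, and the flat coefficients of this theory are unique up to equivalence. Not even equivariance under the mapping class group is assumed. In most cases one can also forget the category.

\begin{mainB}
Suppose in addition that $g\geq3$ or that no $\g_i$ is $\mathfrak{sl}_2$. Then the same statement holds with $\Ba$ replaced by the algebra of functions on any component of the character variety.
\end{mainB}

In Section~\ref{sec:loc} we localize deformations of $\Ba$ on a smooth symplectic algebraic space $\Ua$ inside the rigidified character stack. In Section~\ref{sec:obs} we compute the resulting obstruction group. For factors $\mathfrak{sl}_2$ in genus two it is larger than $\sg$, and we show that the extra classes cannot arise from a deformation of the whole block. Section~\ref{sec:main} proves the two theorems and shows that the assumptions on the genus and on $G$ cannot be dropped. The dimension estimates are collected in Appendix~\ref{app}.

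\part{Flat quantizations from factorization homology}

\section{Flatness and excision}\label{sec:flat}
In this section we fix our conventions on deformations and prove two statements which hold for arbitrary coefficients.

\subsection{Basic definitions}
Let $S$ be either $\Ch$ or a local Artinian $\C$-algebra with residue field $\C$. Categories over $\Ch$ are enriched in complete modules, as in~\cite{KKMP}.

\begin{definition}
An $S$-linear category is \emph{flat} if its Hom-modules are free, or topologically free when $S=\Ch$. A \emph{flat deformation} of a $\C$-linear category $\Ca$ is a flat $S$-linear category with the same objects, together with an identification of its reduction with $\Ca$. \emph{Isomorphisms} of deformations are the identity on objects and modulo the maximal ideal.
\end{definition}

Flat balanced braided deformations are defined in the same way, and are taken up to balanced braided equivalences which reduce to the identity. In the language of~\cite{KKMP}, flat deformations of a symmetric monoidal category over $\Ch$ are flat $\mathsf{BD}_0$-categories, and the balanced braided ones are flat framed $\mathsf{BD}_2$-categories.

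\subsection{A criterion for flatness}
Besides factorization homology $\int_\Sigma$ in linear categories we use factorization homology $\int^{\mathbb L}_\Sigma$ in $\infty$-categories enriched in connective complexes. A symmetric monoidal left adjoint between presentably symmetric monoidal $\infty$-categories induces a symmetric monoidal left adjoint on enriched categories~\cite[Section~5.7]{GH}. Such a change of enrichment therefore commutes with factorization homology. This applies to base change and to $H_0$.

\begin{theorem}\label{thm:flat}
Let $\Aa_0$ be a balanced braided $\C$-linear category and $\Sigma$ a surface. Suppose that $H_1$ vanishes on all Hom-complexes of $\int^{\mathbb L}_\Sigma\Aa_0$. Then $\int_\Sigma\Aa$ is flat for every flat balanced braided deformation $\Aa$ of $\Aa_0$.
\end{theorem}
\begin{proof}
Let $S$ be Artinian. The tensor powers of the flat category $\Aa$ agree with its derived tensor powers, so $\int^{\mathbb L}_\Sigma\Aa$ is defined. Let $K$ be one of its Hom-complexes. Then $H_0K$ is the corresponding Hom-module of $\int_\Sigma\Aa$, and $K\otimes^{\mathbb L}_S\C$ is a Hom-complex of $\int^{\mathbb L}_\Sigma\Aa_0$. The triangle $\tau_{\geq1}K\to K\to H_0K$ gives a surjection
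\[
0=H_1(K\otimes^{\mathbb L}_S\C)\longrightarrow\Tor_1^S(H_0K,\C)\ .
\]
Since the maximal ideal of $S$ is nilpotent, $H_0K$ is free. For $S=\Ch$ we apply this to each $\Aa/\hbar^n$. A complete module whose reductions modulo all $\hbar^n$ are free is topologically free.
\end{proof}

\subsection{Excision}
\begin{proposition}\label{prop:exc}
Let $F$ be a symmetric monoidal functor from surfaces and embeddings to $\Ch$-linear categories such that $F/\hbar$ satisfies excision, and let $\Aa$ be its restriction to disks. Then $\int_\Sigma\Aa\to F(\Sigma)$ is an equivalence whenever $F(\Sigma)$ is flat.
\end{proposition}
\begin{proof}
The functor is an equivalence modulo $\hbar$ by~\cite[Theorem~3.24]{AF}. On Hom-modules it is a map $M\to N$ from a complete module to a topologically free one which is bijective modulo $\hbar$. It is surjective by completeness. As $N$ is torsion free, its kernel $K$ satisfies $K=\hbar K$, so $K\subset\bigcap_n\hbar^nM=0$. Essential surjectivity follows because any lift of an isomorphism is an isomorphism.
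\end{proof}

\section{Character stacks}\label{sec:char}
Here we describe the geometry of character stacks, the blocks of the classical skein category, and the quantizations obtained from Drinfeld categories. Unless stated otherwise, $\Sigma$ is from now on closed and connected of genus $g\geq2$, with fundamental group $\Gamma$.

\subsection{The representation variety}
Let $R=\Hom(\Gamma,G)\subset G^{2g}$. It is the disjoint union of the open and closed subschemes $R_d$ of representations of topological type $d\in\pi_1(G)$. We fix $d$ and put $A_d=\Oa(R_d)^G$. A representation is \emph{reducible} if its image lies in a proper parabolic subgroup.

\begin{definition}
The factor $\g_i$ is \emph{exceptional} if $g=2$, $\g_i=\mathfrak{sl}_2$, and the $PGL_2$-bundle determined by $d$ and $\g_i$ is topologically trivial. We write $a$ for the number of exceptional factors.
\end{definition}

Most of the next proposition is known, see~\cite{Li,HSS}. We prove the form we need in Appendix~\ref{app:R}.

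\begin{proposition}\label{prop:geom}
The scheme $R$ is a local complete intersection of pure dimension $(2g-1)\dim G$, and it is smooth at points with finite stabilizer. The points with stabilizer larger than $Z$ form a subset of codimension at least $3$. The reducible locus of $R_d$ has codimension at least $1$, and at least $3$ if $a=0$.
\end{proposition}

Let $R^\circ\subset R_d$ be the complement of the closure of the set of points with stabilizer larger than $Z$. The group $\bar G$ acts freely on it, and we write
\[
p\colon R^\circ\longrightarrow\Ua:=R^\circ/\bar G\ .
\]
The quotient is a smooth algebraic space with affine diagonal. It need not be separated, because we have not removed all reducible representations. Its irreducible locus $U$ is dense and is an open subscheme of $\Spec A_d$, by Luna's slice theorem (see~\cite{Sik}). Since $R_d$ is affine and Cohen--Macaulay, the codimension bound gives
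\begin{equation}\label{eq:depth}
H^0(R^\circ,\Oa)=\Oa(R_d)\ ,\qquad H^1(R^\circ,\Oa)=0\ .
\end{equation}

The tangent space of $\Ua$ at $\rho$ is $\bigoplus_iH^1(\Gamma,\g_i)$. The cup product and the Killing form of $\g_i$ define a closed algebraic $2$-form $\omega_i$ on $\Ua$, which is nondegenerate on the $i$-th summand~\cite{AB,Go84}. A cocycle is determined by its values on the generators of $\Gamma$, and the cup product is a bilinear expression in these values with coefficients regular in $\rho$. Hence $p^*\omega_i$ is the restriction of a regular $2$-form on $G^{2g}$. For $u=(u_1,\dots,u_s)\in\sg$ we define the bivector field $\pi_u=\sum_iu_i\omega_i^{-1}$.

\begin{proposition}\label{prop:top}
We have $H^1(\Ua,\C)=0$ and $\dim H^2(\Ua,\C)\leq s+a$. The classes of $\omega_1,\dots,\omega_s$ are linearly independent.
\end{proposition}

The proof is given in Appendix~\ref{app:top}.

\subsection{Blocks}
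For quantum groups, flatness on closed surfaces can be approached through quantum Hamiltonian reduction~\cite{BBJ2,GJS}. We need it for arbitrary flat coefficients and Artinian bases.

\begin{corollary}\label{cor:flat}
Let $\Aa$ be a flat balanced braided deformation of $\Rep G$. Then $\int_{\Sigma'}\Aa$ is flat for every surface $\Sigma'$ with no sphere or torus component. Up to equivalence, $\int_\Sigma\Rep G$ has the objects of $\Rep G$ and the Hom-spaces $(\Oa(R)\otimes\Hom_\C(M,N))^G$.
\end{corollary}
\begin{proof}
We may assume that $\Sigma'$ is connected, so that every object comes from a disk. The category $\int^{\mathbb L}_{\Sigma'}\Rep G$ embeds fully faithfully in its derived category of modules. By~\cite[Proposition~5.1]{AF} and~\cite[Corollary~4.12]{BFN} the latter is
\[
\int_{\Sigma'}\QCoh(BG)\simeq\QCoh(\operatorname{Map}(\Sigma',BG))\ .
\]
If $\Sigma'$ is not closed, the derived mapping stack is $[G^r/G]$ for some $r$. For $\Sigma'=\Sigma$ it is the quotient by $G$ of the derived fibre over $1$ of the product of commutators $G^{2g}\to G$. This fibre has the expected dimension by Proposition~\ref{prop:geom}, so it is the ordinary scheme $R$. As $G$ is reductive, the Hom-complexes are concentrated in degree zero in both cases. Theorem~\ref{thm:flat} now applies.
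\end{proof}

\begin{definition}
For a character $\chi$ of $Z$, the \emph{block} $\Ba=\Ba_{d,\chi}$ has as objects the irreducible representations of $G$ with central character $\chi$, and
\[
\Ba(M,N)=(\Oa(R_d)\otimes\Hom_\C(M,N))^G\ .
\]
A \emph{quantization of $(\Ba,\pi_{t_0})$} is a flat deformation of $\Ba$ over $\Ch$ such that
\begin{equation}\label{eq:bracket}
\tilde f\tilde h-\tilde h\tilde f\equiv\hbar\,\pi_{t_0}(f,h)\id_M\pmod{\hbar^2}
\end{equation}
for all objects $M$, all $f,h\in A_d$ and all lifts $\tilde f,\tilde h$ of $f\id_M,h\id_M$.
\end{definition}

Direct sum decompositions lift to any flat deformation, and central idempotents lift uniquely. Up to isomorphism, a flat deformation of $\int_\Sigma\Rep G$ is therefore the same as a flat deformation of each block.

\subsection{Local quantizations}
Fix a Drinfeld associator $\Phi$. Let $\tau$ be an element of $\sg$ with coefficients in the maximal ideal of $S$. Its \emph{Drinfeld category} is the $S$-linear extension of $\Rep G$ with associator $\Phi(\tau_{12},\tau_{23})$, braiding $\sigma e^{\tau/2}$ and balancing $e^{C_\tau/2}$, where $\sigma$ is the symmetry and $C_\tau$ the Casimir element. It is compatible with base change. For $t\in\sg[[\hbar]]$ we write $\Aa_t$ for the Drinfeld category of $\hbar t$, and $\Ba_t$ for the flat deformation of $\Ba$ obtained from $\int_\Sigma\Aa_t$.

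A \emph{local quantization of $t_0$} is a flat balanced braided deformation of $\Rep G$ over $\Ch$ whose double braiding is $1+\hbar t_0+O(\hbar^2)$. The next statement is Drinfeld's~\cite{Dr1,Dr2}. We recall the argument, since he phrases it for quasi-Hopf algebras.

\begin{proposition}\label{prop:drinfeld}
Every local quantization of $t_0$ is equivalent to $\Aa_t$ for some $t\in t_0+\hbar\,\sg[[\hbar]]$.
\end{proposition}
\begin{proof}
By semisimplicity we may take the category and the tensor product functor to be undeformed. Suppose that the associator and the braiding agree with those of $\Aa_t$ modulo $\hbar^n$, where $n\geq1$. Let $\varphi\in(\Oa(G^3)^*)^G$ and $r\in(\Oa(G^2)^*)^G$ be the differences in order $\hbar^n$. By the pentagon, $\varphi$ is a cocycle in the invariant part of the Hochschild complex of $\Oa(G)$ with values in the counit. The cohomology of this complex is $(\bigwedge^\bullet\g)^G$, and it is detected by antisymmetrization. The first hexagon gives
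\[
r_{12,3}-r_{13}-r_{23}=\varphi_{312}-\varphi_{132}+\varphi_{123}\ .
\]
The left side is symmetric in the first two factors, so $\varphi$ has zero antisymmetrization. We can therefore remove $\varphi$ by a twist. The hexagons now say that $r$ is primitive in each variable. Hence $r\in(\g\otimes\g)^G=\sg$, and we absorb it by replacing $t$ with $t+2\hbar^{n-1}r$. Induction gives a braided equivalence.

Two balancings which are trivial modulo $\hbar$ differ by a tensor automorphism of the identity. Its leading correction lies in $\g^G=0$, so they agree.
\end{proof}

\begin{lemma}\label{lem:goldman}
For any $t_0\in\sg$ and $t\in t_0+\hbar\,\sg[[\hbar]]$, the category $\Ba_t$ is a quantization of $(\Ba,\pi_{t_0})$.
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:bracket} is independent of the lifts modulo $\hbar^2$, because $f$ and $h$ are central. We compute it in the skein model~\cite[Section~4.3]{KKMP}. Represent $f$ and $h$ by closed skeins which avoid the disk carrying $M$, and add a vertical strand labelled $M$. The two products differ by crossing changes between the closed skeins. As in~\cite[Section~7.4]{KKMP}, their difference is, to first order, $\hbar$ times the sum over all crossings of the skein with $t_0$ inserted there. This is Goldman's formula for $\pi_{t_0}(f,h)$~\cite{Go86,AMR}. We fix the overall sign of the $\omega_i$ accordingly.
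\end{proof}

\part{Quantizations on a single surface}
Throughout this part $\Ba=\Ba_{d,\chi}$ is a block and $t_0$ is nondegenerate. We put $\pi=\pi_{t_0}$ and write $\omega=\sum_it_{0,i}^{-1}\omega_i$ for the corresponding symplectic form on $\Ua$.

\section{Localization of deformations}\label{sec:loc}
We first show that a flat deformation of $\Ba$ spreads out over $\Ua$ in the \'etale topology. This is in the spirit of the localization of deformations of abelian categories in~\cite{LVdB}. We then study the local obstruction to extending an isomorphism by one order.

\subsection{Charts}
A \emph{chart} is an \'etale map $V\to\Ua$ from an affine scheme over which the torsor $p$ is trivial. Charts cover $\Ua$, and they are closed under fibre products over $\Ua$ because the diagonal is affine. We fix a finite cover by charts $V_\alpha$ and put $V_{\alpha\beta}=V_\alpha\times_\Ua V_\beta$. Its \v Cech complex computes the cohomology of quasi-coherent sheaves.

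For objects $M,N$ of $\Ba$ the centre acts trivially on $\Hom_\C(M,N)$, which therefore defines a vector bundle $\mathcal H(M,N)$ on $\Ua$. By~\eqref{eq:depth} and reductivity,
\begin{equation}\label{eq:H}
H^0(\Ua,\mathcal H(M,N))=\Ba(M,N)\ ,\qquad H^1(\Ua,\mathcal H(M,N))=0\ .
\end{equation}
In the same way $\Oa(\Ua)=A_d$ and $H^1(\Ua,\Oa)=0$. Let $\Ba(V)$ be the category with the objects of $\Ba$ whose morphisms are the sections of $\mathcal H(M,N)$ over $V$. A trivialization of $p$ identifies its Hom-spaces with $\Oa(V)\otimes\Hom_\C(M,N)$, so it is Morita equivalent to $\Oa(V)$.

\begin{lemma}\label{lem:HH}
Let $V'\to V$ be a map of charts and $\Ma=\Ba(V')$. The restriction of Hochschild cochains $C^\bullet(\Ba(V),\Ma)\to C^\bullet(\Ba,\Ma)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
On cohomology, the map is obtained by applying $\Ext^\bullet(-,\Ma)$, taken in $\Ba(V)$-bimodules, to the multiplication
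\begin{equation}\label{eq:mult}
\Ba(V)\otimes^{\mathbb L}_\Ba\Ba(V)\longrightarrow\Ba(V)\ .
\end{equation}
The bundles $\Oa\otimes M$ are compact projective generators of the category of quasi-coherent sheaves on $[R_d/G]$ on which $Z$ acts by $\chi$. These sheaves are thus the same as $\Ba$-modules. A trivialization of $p$ over $V$ gives a flat affine map $j\colon V\to[R_d/G]$. Under Morita equivalence, extension of scalars from $\Ba$ to $\Ba(V)$ is the exact functor $j^*$, and restriction is the $\chi$-part of $j_*$. By base change, the source of~\eqref{eq:mult} is the $\chi$-part of $\Oa(V\times_{[R_d/G]}V)$. This is a line bundle on the affine scheme $V\times_\Ua V$, and~\eqref{eq:mult} is its restriction to the diagonal.

Since $V\to\Ua$ is \'etale and separated, $V\times_\Ua V$ is the disjoint union of the diagonal and an affine scheme $W$. So the kernel of~\eqref{eq:mult} is an $\Oa(W)$-module. Since $\Ua$ is an algebraic space, the image of $W$ in $V\times V$ misses the diagonal. The Ext-groups from the kernel to $\Oa(V')$ are modules over $\Oa(W)\otimes_{\Oa(V\times V)}\Oa(V)=0$, and hence vanish.
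\end{proof}

\begin{proposition}\label{prop:localize}
Let $\Da$ be a flat deformation of $\Ba$ over $S$.
\begin{enumerate}
\item For each chart $V$ there is a flat deformation $\Da(V)$ of $\Ba(V)$ with a functor $\Da\to\Da(V)$ lifting $\Ba\to\Ba(V)$. It is unique up to unique isomorphism, functorial in $V$ and in isomorphisms of $\Da$, and compatible with base change.
\item An isomorphism $\Da(V)\to\Da'(V)$ of deformations extends uniquely along any map of charts $V'\to V$.
\item The category $\Da$ is the equalizer of $\prod_\alpha\Da(V_\alpha)\rightrightarrows\prod_{\alpha,\beta}\Da(V_{\alpha\beta})$, formed on Hom-modules.
\end{enumerate}
\end{proposition}
\begin{proof}
We argue by induction on the length of $S$, and pass to the limit for $\Ch$. The two complexes in Lemma~\ref{lem:HH} have the same term in degree zero. Hence the cone $Q$ of $C^{\geq1}(\Ba(V),\Ma)\to C^{\geq1}(\Ba,\Ma)$ is acyclic.

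Suppose that $\Da(V)$ and the functor have been constructed modulo an ideal of length one, and extend the composition and the functor linearly. The failure of associativity and the failure of multiplicativity form a cocycle of $Q$ in $C^3(\Ba(V),\Ma)\oplus C^2(\Ba,\Ma)$, with $\Ma=\Ba(V)$. A primitive corrects both. Identities lift automatically.

Next, suppose we are given a lift of $\Ba\to\Ba(V')$ to a functor from $\Da$ to a flat deformation of $\Ba(V')$. At each step, the obstruction to factoring it through a lift of $\Ba(V)\to\Ba(V')$ is a cocycle of $Q$ in $C^2(\Ba(V),\Ma)\oplus C^1(\Ba,\Ma)$. It has a unique primitive in $C^1(\Ba(V),\Ma)$, which is the lowest term of $Q$. So the factorization exists and is unique, and this proves (1). By the two-out-of-three property, Lemma~\ref{lem:HH} also holds for $\Ba(V)\to\Ba(V')$, and the same argument gives (2). Statement (3) holds for $S=\C$ by~\eqref{eq:H}. It follows in general by induction, since equalizers are left exact.
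\end{proof}

\subsection{Local obstructions}
Let $T$ denote the tangent sheaf of $\Ua$. By Morita invariance and the Hochschild--Kostant--Rosenberg theorem, $HH^\bullet(\Ba(V))=\bigwedge^\bullet T(V)$. In degree one this is an exact sequence
\begin{equation}\label{eq:der}
0\to\Ea(V)/\Oa(V)\xrightarrow{\ad}\Der\Ba(V)\to T(V)\to0\ ,\qquad\Ea=\prod_M\mathcal H(M,M)\ .
\end{equation}
The image $\bar\xi$ of a derivation $\xi$ is its \emph{symbol}, given by $\xi(f\id_M)=\bar\xi(f)\id_M$. In degree two, the class of a cocycle $c$ is the bivector $\gamma$ with
\[
\gamma(f,h)\id_M=c(f\id_M,h\id_M)-c(h\id_M,f\id_M)\ .
\]
Polyvector fields on a chart are determined by their values on $A_d$, because $U$ is dense in $\Ua$. In particular, if $\Da$ quantizes $(\Ba,\pi)$, then $\Da(V)/\hbar^2$ has class $\pi$.

Let $\Da,\Da'$ be quantizations of $(\Ba,\pi)$ and let $\phi\colon\Da(V)/\hbar^{n+1}\to\Da'(V)/\hbar^{n+1}$ be an isomorphism of deformations. For a linear lift of $\phi$ we have $\phi(x)\phi(y)-\phi(xy)\equiv\hbar^{n+1}c(x,y)$ modulo $\hbar^{n+2}$, where $c$ is a cocycle. Its class
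\[
\gamma(\phi)\in\textstyle\bigwedge^2T(V)
\]
vanishes exactly when $\phi$ lifts to an isomorphism modulo $\hbar^{n+2}$. For $n=0$ it is $\pi-\pi=0$.

\begin{lemma}\label{lem:gamma}
Let $n\geq1$. Then the Schouten bracket $[\pi,\gamma(\phi)]$ vanishes, and for every derivation $\xi$ of $\Ba(V)$,
\[
\gamma\bigl(\phi\circ(1+\hbar^n\xi)\bigr)=\gamma(\phi)-L_{\bar\xi}\pi\ .
\]
\end{lemma}
\begin{proof}
Lifting matrix units identifies $\Da(V)$ and $\Da'(V)$ with matrix categories over flat deformations of $\Oa(V)$. Two such lifts are conjugate. Conjugations extend to all orders, so they do not affect $\gamma$. We may therefore assume that $\phi$ is an isomorphism of deformations of the algebra $\Oa(V)$ and that $\xi$ is a vector field. Then
\[
[\phi f,\phi h]-\phi[f,h]\equiv\hbar^{n+1}\gamma(\phi)(f,h)\pmod{\hbar^{n+2}}\ .
\]
Thus the two Lie brackets $\hbar^{-1}[-,-]$, compared through a linear lift of $\phi$, reduce to $\pi$ and differ by $\hbar^n\gamma(\phi)$ modulo $\hbar^{n+1}$. Subtracting their Jacobi identities gives $[\pi,\gamma(\phi)]=0$. Replacing $\phi$ by $\phi\circ(1+\hbar^n\xi)$ adds
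\[
\hbar^{n+1}\bigl(\pi(\xi f,h)+\pi(f,\xi h)-\xi\pi(f,h)\bigr)+O(\hbar^{n+2})
\]
to the left side, since $2n+1\geq n+2$.
\end{proof}

\begin{lemma}\label{lem:vary}
Let $t,t'\in t_0+\hbar\,\sg[[\hbar]]$ satisfy $t'\equiv t+\hbar^nu$ modulo $\hbar^{n+1}$, where $n\geq1$ and $u\in\sg$. Then $\Ba_t/\hbar^{n+1}=\Ba_{t'}/\hbar^{n+1}$, and on every chart this identification has obstruction $\pi_u$.
\end{lemma}
\begin{proof}
Let $S=\C[\hbar,\varepsilon]/(\hbar^{n+2},\hbar\varepsilon,\varepsilon^2)$ and take the Drinfeld category of $\hbar t+\varepsilon u$. By Corollary~\ref{cor:flat} and Proposition~\ref{prop:localize} it gives a flat deformation of $\Ba(V)$ over $S$. In a linear trivialization its composition is $m+\varepsilon c$, with $m$ independent of $\varepsilon$. Setting $\hbar=0$ and using Lemma~\ref{lem:goldman}, we see that $c$ has class $\pi_u$. The specializations $\varepsilon\mapsto0$ and $\varepsilon\mapsto\hbar^{n+1}$ are $\Ba_t(V)$ and $\Ba_{t'}(V)$ modulo $\hbar^{n+2}$. Their compositions differ by $\hbar^{n+1}c$.
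\end{proof}

\section{The obstruction group}\label{sec:obs}
The local obstructions assemble into a \v Cech class. In this section we determine which classes can occur.

\begin{definition}
Consider pairs $(v_{\alpha\beta},\gamma_\alpha)$, where $v$ is a \v Cech $1$-cocycle of vector fields and the $\gamma_\alpha$ are bivector fields on $V_\alpha$ with
\[
[\pi,\gamma_\alpha]=0\ ,\qquad\gamma_\beta-\gamma_\alpha=-L_{v_{\alpha\beta}}\pi\ .
\]
We write $\K$ for the space of such pairs modulo the pairs $(w_\beta-w_\alpha,-L_{w_\alpha}\pi)$, where $w_\alpha\in T(V_\alpha)$.
\end{definition}

\begin{proposition}\label{prop:K}\leavevmode
\begin{enumerate}
\item Every vector field on $\Ua$ preserving $\pi$ is $\pi(f,-)$ for some $f\in A_d$.
\item The map $\sg\to\K$, $u\mapsto(0,\pi_u)$, is injective. It is bijective if $a=0$.
\item For any $a$, its image contains every class $(v,\gamma)$ such that $v$ is the symbol of a \v Cech cocycle $\xi_{\alpha\beta}\in\Der\Ba(V_{\alpha\beta})$.
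\end{enumerate}
\end{proposition}

Part (3) rests on a local computation. For an exceptional factor $\g_i$, let $D_i\subset\Ua$ be the divisorial part of the locus where the corresponding $PGL_2$-representation is reducible.

\begin{lemma}\label{lem:div}
The classes $c_1(p^*D_i)\in H^1(R^\circ,\Omega^1)$ are linearly independent.
\end{lemma}
\begin{proof}
We first recall the local structure of $\Hom(\Gamma,PGL_2)$ in genus two at a diagonal representation $\nu\colon\Gamma\to\C^*$ with $\nu^2\neq1$; compare~\cite{GM}. The stabilizer is $\C^*$. Take a Luna slice in $PGL_2^4$. The off-diagonal components of the relation cut out a smooth germ with tangent space
\[
H^1(\Gamma,\C)\oplus H^1(\Gamma,\C_\nu)\oplus H^1(\Gamma,\C_{\nu^{-1}})\ .
\]
Choose equivariant analytic coordinates $(w,x,y)\in\C^4\times\C^2\times\C^2$ on it. The remaining equation is invariant and vanishes for $x=y=0$. Its quadratic part is the perfect cup product pairing between $x$ and $y$. After an equivariant change of $y$ it is therefore $x_1y_1+x_2y_2=0$. A nearby representation in the slice is reducible exactly when $x=0$ or $y=0$, and it has a nontrivial stabilizer exactly when $x=y=0$.

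Now fix an exceptional $i$. The scheme $R_d$ is a finite \'etale cover of the product of the corresponding schemes for the simple factors of $\bar G$. Choose a point whose $i$-th component is as above and whose other components are irreducible with trivial stabilizer. Setting $w=0$, we obtain a map from a punctured neighbourhood of the vertex in the cone $\mathcal Q=\{x_1y_1+x_2y_2=0\}$ to $R^\circ$. It misses $p^*D_j$ for $j\neq i$, and it pulls $p^*D_i$ back to the sum of the planes $x=0$ and $y=0$. Here $\mathcal Q$ is the cone over $\mathbb P^1\times\mathbb P^1$, and the planes are the cones over two lines of the same ruling.

Suppose $\sum_jb_jc_1(p^*D_j)=0$. Then the punctured neighbourhood carries a $1$-form with logarithmic poles along the two planes and residue $b_i$ on each. Averaging over the unit circle of scalars gives a scaling invariant form $\theta$ with the same residues, which extends to $\mathcal Q\setminus\{0\}$. Its contraction with the Euler field is a holomorphic function of degree zero, hence a constant $c$. For a general linear function $\ell$, the form $\theta-c\,d\log\ell$ descends to $\mathbb P^1\times\mathbb P^1$. The residue theorem on a general line of each ruling gives $c=0$ and $2b_i-c=0$. So $b_i=0$.
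\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
The form $\omega$ identifies $(\bigwedge^\bullet T,[\pi,-])$ with the de Rham complex, up to signs. The hypercohomology of the latter is $H^\bullet(\Ua,\C)$, by Grothendieck's comparison theorem and \'etale descent. Part (1) follows from $H^1(\Ua,\C)=0$ and $\Oa(\Ua)=A_d$.

The same identification gives $\K=\mathbb H^2(\Ua,\Omega^{\geq1})$. This embeds in $H^2(\Ua,\C)$ because $H^1(\Ua,\Oa)=0$. The class $(0,\pi_u)$ maps to $\pm\sum_iu_it_{0,i}^{-2}[\omega_i]$. Hence Proposition~\ref{prop:top} gives (2), together with the bound $\dim\K\leq s+a$.

For (3) consider
\[
\lambda\colon\K\longrightarrow H^1(R^\circ,\Omega^1)\ ,\qquad(v,\gamma)\longmapsto p^*(\iota_v\omega)\ .
\]
It vanishes on $\sg$. Each $D_i$ has a first Chern class in $\mathbb H^2(\Ua,\Omega^{\geq1})$, so $\lambda$ has rank at least $a$ by Lemma~\ref{lem:div}. It follows that $\ker\lambda=\sg$.

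Let $v$ be the symbol of a cocycle $\xi$. Choose an object $M$ of $\Ba$ with regular highest weight, so that $\g\to\mathfrak{pgl}(M)$ is injective, and choose a $G$-equivariant linear retraction of this map. The sheaf of derivations of the algebra $\mathcal H(M,M)$ is the pushout along $\g\to\mathfrak{pgl}(M)$ of the Atiyah extension $(p_*T_{R^\circ})^G\to T$. Restricting $\xi$ to $\mathcal H(M,M)$ and applying the retraction, we lift $v$ to a class $\tilde v\in H^1(R^\circ,T_{R^\circ})$. Then $\lambda(v,\gamma)=\iota_{\tilde v}\,p^*\omega$.

Since $p^*\omega$ extends to $G^{2g}$, the contraction $T_{R^\circ}\to\Omega^1_{R^\circ}$ factors through the trivial bundle $T_{G^{2g}}|_{R^\circ}$. This bundle has no first cohomology, by~\eqref{eq:depth}. Hence $\lambda(v,\gamma)=0$.
\end{proof}

\section{Locality of quantizations}\label{sec:main}
We can now prove the main results. We treat categories first, then algebras of functions, and end with examples which delimit the statements.

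\subsection{Quantizations of blocks}
\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed connected surface of genus $g\geq2$, let $t_0\in\sg$ be nondegenerate, and let $\Ba$ be any block of $\int_\Sigma\Rep G$. Then $t\mapsto\Aa_t$ is a bijection from $t_0+\hbar\,\sg[[\hbar]]$ to the equivalence classes of local quantizations of $t_0$. Factorization homology maps these bijectively to the isomorphism classes of quantizations of $(\Ba,\pi_{t_0})$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:drinfeld} and Lemma~\ref{lem:goldman}, it suffices to show that every quantization $\Da$ of $(\Ba,\pi)$ is isomorphic to $\Ba_t$ for exactly one $t$.

\paragraph{Existence.}
Call an isomorphism $\Da/\hbar^n\to\Ba_t/\hbar^n$ \emph{admissible} if it lifts modulo $\hbar^{n+1}$ on each $V_\alpha$. For $n=1$ and $t=t_0$ the identity is admissible. Let $\phi$ be admissible modulo $\hbar^n$. We will lift it to an admissible isomorphism modulo $\hbar^{n+1}$, after changing $t$ by a multiple of $\hbar^n$.

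Choose local lifts $\phi_\alpha$ modulo $\hbar^{n+1}$. By Proposition~\ref{prop:localize}(2) they can be compared on $V_{\alpha\beta}$, where
\[
\phi_\beta=\phi_\alpha\circ(1+\hbar^n\xi_{\alpha\beta})
\]
for a cocycle $\xi$ of derivations. Put $\gamma_\alpha=\gamma(\phi_\alpha)$. By Lemma~\ref{lem:gamma} the pair $(\bar\xi,\gamma)$ defines a class in $\K$. By Proposition~\ref{prop:K}(3) this class equals $(0,-\pi_u)$ for some $u\in\sg$. Replace $t$ by $t+\hbar^nu$. By Lemma~\ref{lem:vary} this leaves the $\phi_\alpha$ and $\xi_{\alpha\beta}$ unchanged and adds $\pi_u$ to each $\gamma_\alpha$. The class is now zero, so
\[
\bar\xi_{\alpha\beta}=w_\beta-w_\alpha\ ,\qquad\gamma_\alpha=-L_{w_\alpha}\pi\ .
\]
Lift $w_\alpha$ to a derivation $\eta_\alpha$ and replace $\phi_\alpha$ by $\phi_\alpha\circ(1-\hbar^n\eta_\alpha)$. Then $\gamma_\alpha=0$ and $\bar\xi_{\alpha\beta}=0$.

By~\eqref{eq:der}, $\xi$ is now a cocycle with values in $\Ea/\Oa$. The normalized trace on one object makes $\Ea/\Oa$ a direct summand of $\Ea$, so its first \v Cech cohomology vanishes by~\eqref{eq:H}. After correcting the $\phi_\alpha$ by inner derivations we therefore have $\xi=0$, and still $\gamma_\alpha=0$. By Proposition~\ref{prop:localize}(3) the $\phi_\alpha$ glue to an isomorphism modulo $\hbar^{n+1}$ which lifts $\phi$. It is admissible because $\gamma_\alpha=0$.

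The parameters and the isomorphisms converge $\hbar$-adically to an isomorphism $\Da\cong\Ba_t$.

\paragraph{Uniqueness.}
Let $\psi\colon\Ba_t\to\Ba_{t'}$ be an isomorphism, and suppose that $t'\equiv t+\hbar^nu$ modulo $\hbar^{n+1}$ with $n\geq1$. We must show that $u=0$. Identify the two categories modulo $\hbar^{n+1}$. Suppose that $\psi\equiv1+\hbar^j\xi$ modulo $\hbar^{j+1}$ for a derivation $\xi$ of $\Ba$ and some $1\leq j\leq n$. This holds for $j=1$. Since $\psi$ exists to all orders, Lemmas~\ref{lem:gamma} and~\ref{lem:vary} give
\begin{equation}\label{eq:unique}
L_{\bar\xi}\pi=0\quad\text{if }j<n\ ,\qquad L_{\bar\xi}\pi=\pi_u\quad\text{if }j=n\ .
\end{equation}

Let $j<n$. By Proposition~\ref{prop:K}(1) we have $\bar\xi=\pi(f,-)$ with $f\in A_d$. Choose lifts $\tilde f_M$ of $f\id_M$ to $\Ba_t$. The derivation $\ad\tilde f$ is divisible by $\hbar$, and by~\eqref{eq:bracket} the reduction of $\hbar^{-1}\ad\tilde f$ has symbol $\pi(f,-)$. Precomposing $\psi$ with the automorphism $\exp(-\hbar^{j-1}\ad\tilde f)$, we may assume that $\bar\xi=0$. Then $\xi$ is a global section of $\Ea/\Oa$, so $\xi=\ad e$ for some $e\in\prod_M\Ba(M,M)$. Precomposing with $\exp(-\hbar^j\ad\tilde e)$, for a lift $\tilde e$, gives $\psi\equiv1$ modulo $\hbar^{j+1}$.

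We thus reach $j=n$. Now~\eqref{eq:unique} says that $(0,\pi_u)$ vanishes in $\K$, and $u=0$ by Proposition~\ref{prop:K}(2).
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item The flat deformations of the whole category $\int_\Sigma\Rep G$ with bracket $\pi_{t_0}$ are classified by the functions from the set of blocks to $t_0+\hbar\,\sg[[\hbar]]$. Those coming from a local quantization are the constant functions.
\item The isomorphism class of each such deformation is fixed by the mapping class group.
\item If $\g$ is simple, any two quantizations of $(\Ba,\pi_{t_0})$ become isomorphic after a unique substitution $\hbar\mapsto\hbar+O(\hbar^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The blocks deform independently, which gives (1). The mapping class group preserves each block and acts on $\int_\Sigma\Aa_t$ by functoriality, which gives (2). Part (3) holds because $\sg$ is one-dimensional and $\Aa_t$ depends only on $\hbar t$.
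\end{proof}

\subsection{Algebras of functions}
The algebra $A_d$ is the endomorphism algebra of the trivial representation in $\Ba_{d,1}$. A local quantization deforms it to the corresponding factor of the skein algebra of $\Sigma$.

\begin{theorem}\label{thm:alg}
In the setting of Theorem~\ref{thm:main}, suppose that $a=0$. This holds if $g\geq3$ or if no $\g_i$ is $\mathfrak{sl}_2$. Then factorization homology gives a bijection from equivalence classes of local quantizations of $t_0$ to isomorphism classes of topologically free deformation quantizations of the Poisson algebra $(A_d,\pi_{t_0})$.
\end{theorem}
\begin{proof}
We repeat the argument with $\Ba$ replaced by the one-object category $A_d$, and $\Ua$ replaced by $U$. By Proposition~\ref{prop:geom}, the complement of $p^{-1}(U)$ in $R_d$ has codimension at least $3$. Hence~\eqref{eq:depth}, Proposition~\ref{prop:top} and Proposition~\ref{prop:K}(1),(2) hold for $U$. A chart $V\to U$ is \'etale over $\Spec A_d$, so $\Oa(V)\otimes^{\mathbb L}_{A_d}\Oa(V)=\Oa(V\times_UV)$. The second paragraph of the proof of Lemma~\ref{lem:HH} therefore applies, and the rest of Section~\ref{sec:loc} is unchanged. In the proof of Theorem~\ref{thm:main}, we use the bijectivity in Proposition~\ref{prop:K}(2) in place of Proposition~\ref{prop:K}(3).
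\end{proof}

\subsection{The hypotheses}
\begin{example}[Small genus]
Theorem~\ref{thm:main} fails in genus zero and one. The classical skein category of the sphere is $\Rep G$. For the torus, $G=PGL_2$ and $d\neq0$, the scheme $R_d$ is a single orbit with stabilizer $(\mathbb Z/2)^2$. In both cases the blocks are semisimple, so they have only one flat deformation.
\end{example}

\begin{example}[Central tori]
The theorem also fails for $G=\C^*$. Let $(I_{jk})$ be the intersection form of $\Sigma$. For every skew matrix $b$, the relations
\[
x_jx_k=\exp(\hbar I_{jk}+\hbar^2b_{jk})\,x_kx_j
\]
quantize the same Poisson bracket on $(\C^*)^{2g}$. The constant term is a trace on this algebra. Applying it to the logarithm of the group commutator of any lifts of $x_j$ and $x_k$ recovers $b_{jk}$. So the isomorphism class is invariant under the mapping class group only if $b$ is a multiple of $I$, and the other quantizations are not local.
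\end{example}

\begin{remark}
Two questions are not settled here. We do not decide whether $\int_{T^2}\Aa_t$ is flat for every $G$. We also make no claim about the algebra $A_d$ when $a>0$. In that case $\K$ has dimension $s+a$, and in view of~\cite{AS} we expect Theorem~\ref{thm:alg} to fail. By Theorem~\ref{thm:main}, a non-local quantization of $A_d$ cannot extend to a quantization of the block $\Ba_{d,1}$.
\end{remark}

\appendix
\section{Dimension estimates}\label{app}
In this appendix we prove Propositions~\ref{prop:geom} and~\ref{prop:top}. For a proper parabolic subgroup $P=LN$ of $G$ we put
\[
n=\dim N\ ,\qquad z=\dim Z(L)\ ,\qquad c_P=(2g-2)n-z\ .
\]
The number $z$ counts the simple roots in $N$. Hence $n\geq z\geq1$, and $n=z$ only if all roots of $N$ belong to factors $\mathfrak{sl}_2$. It follows that $c_P\geq1$, with equality only if $g=2$ and $n=1$. Moreover $c_P\geq3$ unless $g=2$ and $n=z$.

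\subsection{Proof of Proposition~\ref{prop:geom}}\label{app:R}
For a finite dimensional representation $E$ of $\Gamma$, Poincar\'e duality gives
\begin{equation}\label{eq:Z1}
\dim Z^1(\Gamma,E)=(2g-1)\dim E+\dim(E^*)^\Gamma\ .
\end{equation}
Locally $R$ is cut out of $G^{2g}$ by $\dim G$ equations, so its components have dimension at least $r=(2g-1)\dim G$. By~\eqref{eq:Z1} it is smooth of dimension $r$ at points with finite stabilizer. These include the irreducible representations.

A reducible representation is conjugate into a proper standard parabolic $P=LN$ in such a way that its projection $\bar\rho$ to $L$ is irreducible. By~\eqref{eq:Z1}, the irreducible $\bar\rho$ form a variety of dimension at most $(2g-1)\dim L+z$. Filter $N$ by its central series and apply~\eqref{eq:Z1} to each quotient. This shows that the lifts of $\bar\rho$ to $P$ form a variety of dimension at most $(2g-1)n+m$, where $m=\dim(\mathfrak n^*)^{\bar\rho}\leq n$. Conjugation adds at most $n$. So the representations with $m=0$ contribute at most $r-c_P$.

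To treat $m>0$, let $\Hom(\Gamma,Z(L)^\circ)$ act on the $\bar\rho$ by twisting. The weights of $Z(L)^\circ$ on $\mathfrak n^*$ are nonzero, and each weight space has invariants after twisting by only finitely many characters of $\Gamma$. Hence the locus $m>0$ meets every orbit in codimension at least $2g$. These representations contribute at most
\[
r-c_P+n-2g=r-\bigl((2g-3)n-z\bigr)-2g\leq r-4\ .
\]
It follows that $R$ has pure dimension $r$ and is a local complete intersection, and that the reducible locus has positive codimension.

The scheme $R_d$ is finite \'etale over the product of the corresponding schemes for the simple factors of $\bar G$. Being reducible, or having an infinite stabilizer, can be tested on these factors. So we may estimate both loci for a simple adjoint group. The bounds above give codimension at least $3$ unless $g=2$ and $G=PGL_2$. In that case reducible representations are topologically trivial, which proves the claim for $a=0$. A representation with infinite stabilizer then lies in a maximal torus or a maximal unipotent subgroup. Such representations form sets of dimension $6$ and $5$, whereas $r=9$.

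Finally, let $\rho$ have a finite stabilizer which contains a noncentral element $x$. By~\eqref{eq:Z1}, the fixed locus of $x$ has dimension at most $(2g-1)\dim\g^x$ at $\rho$. Its conjugates sweep out a set of codimension at least $(2g-2)\dim(\g/\g^x)\geq4$. There are only finitely many conjugacy classes of centralizers of semisimple elements, so this completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:top}}\label{app:top}
Choose a complex structure on $\Sigma$. Let $\Bun$ be the stack of $G$-bundles of type $d$. It is smooth and connected of dimension $b=(g-1)\dim G$. Its complex cohomology is freely generated by the K\"unneth components of the characteristic classes of the universal bundle~\cite{AB,HS}. In particular $H^1(\Bun)=0$, and $H^2(\Bun)$ has a basis $e_1,\dots,e_s$, where $e_i$ is the integral over $\Sigma$ of the class defined by the Killing form of $\g_i$.

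Let $\Loc$ be the stack of such bundles with a holomorphic connection. It is analytically equivalent to $[R_d/G]$~\cite{Sim}, and so has pure dimension $2b$. The fibre of $\Loc\to\Bun$ over $E$ is empty or an affine space of dimension $b+h^0(\ad E)$. Over the open substack $\Bun^0$ where $h^0(\ad E)=0$ we get an affine bundle $\Loc^0\to\Bun^0$.

\paragraph{Bundles with infinitesimal automorphisms.}
Let $Y$ be the stack of pairs $(E,x)$ with $0\neq x\in H^0(\ad E)$. We bound its dimension by an argument of Beilinson and Drinfeld~\cite[Section~2.10]{BD}. Invariant polynomials are constant on $x$. Hence the semisimple part of $x$ is a regular section with values in one conjugacy class. It reduces $E$ to a Levi subgroup $L$ and depends on $z=\dim Z(L)$ parameters. Here we allow $L=G$ and $z=0$.

The nilpotent part $x'$ lies generically in one nilpotent orbit of $\lf$. Let $\lf=\bigoplus_j\lf_j$ be the associated Jacobson--Morozov grading. Then $x'$ determines a reduction $F$ to the parabolic subgroup with Lie algebra $\lf_{\geq0}$, and $x'$ is a section of $(\lf_{\geq2})_F$. Deformations of $(F,x')$ are governed by the complex
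\[
\ad x'\colon(\lf_{\geq0})_F\longrightarrow(\lf_{\geq2})_F\ .
\]
This map is generically surjective, so the second hypercohomology vanishes. By Riemann--Roch the pairs $(F,x')$ form a smooth stack of dimension
\[
(g-1)(\dim\lf_0+\dim\lf_1)-\deg(\lf_1)_F\ .
\]
The degree is nonnegative, because $\ad x'$ maps the dual bundle $(\lf_{-1})_F$ generically isomorphically to $(\lf_1)_F$. Moreover $\dim\lf_0+\dim\lf_1$ is the dimension of the centralizer in $\g$ of the generic value of $x$. If $O$ is the adjoint orbit of that value, the corresponding stratum of $Y$ has dimension at most
\[
b-(g-1)\dim O+z\ .
\]
For nilpotent $x$ this is at most $b-2$. Otherwise it is at most $b-c_P$, where $P$ has Levi subgroup $L$, and it is strictly smaller if $x'\neq0$. Hence $\dim Y\leq b-1$. A stratum can have dimension $b-1$ only if $g=2$ and $x$ is a semisimple section of a single factor $\g_i=\mathfrak{sl}_2$.

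\paragraph{Comparison of cohomology.}
The fibres of $Y\to\Bun\setminus\Bun^0$ have dimension $h^0(\ad E)\geq1$. So $\Bun\setminus\Bun^0$ has codimension at least $2$, and $H^j(\Loc^0)=H^j(\Bun)$ for $j\leq2$.

Comparing the fibres of $Y$ and of $\Loc$ over $\Bun$ shows that $\Loc\setminus\Loc^0$ has codimension at least $1$. It also shows that a component of codimension one dominates the image of a component of $\Bun_L$, where $L$ is the centralizer of a Cartan subalgebra of some $\g_i=\mathfrak{sl}_2$ and $g=2$. A connection on the $G$-bundle induces one on the $L$-bundle. The line bundle associated with the root of $\g_i$ then has degree zero, which forces $\g_i$ to be exceptional. Together with $d$, this degree determines the component of $\Bun_L$, since the kernel of $\pi_1(L)\to\pi_1(G)$ is generated by the coroot. As the nonempty fibres of $\Loc\to\Bun$ are irreducible, $\Loc\setminus\Loc^0$ has at most $a$ components of codimension one.

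Now apply the Gysin sequence to $\Loc^0$ inside the smooth locus of points of $\Loc$ with finite stabilizer. This locus has $H^1=0$ and $\dim H^2\leq s+a$. Removing a closed subset of codimension at least $3$, and forgetting the finite stabilizer $Z$, does not change complex cohomology in these degrees. So the same holds for $\Ua$, and the $e_i$ remain linearly independent there.

\paragraph{The classes of the forms $\omega_i$.}
Extend the universal family of flat connections to a smooth connection over $\Sigma\times R^\circ$. Its curvature vanishes along $\Sigma$, and its mixed component represents the tautological map $T_\rho R^\circ\to H^1(\Sigma,\g)$. The integral over $\Sigma$ of the $i$-th Chern--Weil form is therefore a nonzero multiple of $p^*\omega_i$. The map $p^*$ is injective on $H^2$, because $\bar G$ is connected and $H^1(\bar G,\C)=0$. Hence $[\omega_i]$ is a nonzero multiple of $e_i$.\qed

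\end{document}
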